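\documentclass[preprint,12pt,a4paper,numbers]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\setlist{topsep=4pt,itemsep=3pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\rr}{\mathbf{r}}

\begin{document}
\begin{frontmatter}
\title{A Short Proof of the Three-Cycle Bound for Planar Piecewise Linear
Systems with a Straight Switching Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xu and Yu recently showed that a planar piecewise linear system with two zones
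separated by a straight line has at most three crossing limit cycles, a number
known to be attained. We give a short, self-contained proof of their theorem.
Apart from an elementary convexity case, their argument treats four parameter
regimes separately. We replace these by one comparison argument, which rests on
an energy identity and on a simple differential equation for the product of the
two endpoints of a half-return arc.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

Hilbert's sixteenth problem asks, in its second part, how many limit cycles a
planar polynomial vector field of given degree can have. Its simplest nonsmooth
analogue concerns two affine vector fields joined along the line
$\Sigma=\{x=0\}$:
\begin{equation}\label{eq:system}
  \dot{\mathbf z}=
  \begin{cases}
    \mathbf A_1\mathbf z+\mathbf B_1,&x<0,\\
    \mathbf A_2\mathbf z+\mathbf B_2,&x>0,
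  \end{cases}
  \qquad \mathbf z=(x,y)^{\top}\in\mathbb R^2,
\end{equation}
with real coefficients $\mathbf A_i=(a_{ijk})$ and
$\mathbf B_i=(b_{i1},b_{i2})^{\top}$. On $\Sigma$ the first components of the
two fields are $n_i(y)=a_{i12}y+b_{i1}$. A point of $\Sigma$ with $n_1n_2>0$ is
a \emph{crossing point}. There, trajectories pass from one zone to the
other~\cite{Filippov}.

\begin{definition}
A periodic trajectory of~\eqref{eq:system} is a \emph{crossing periodic orbit}
if it visits both zones and meets $\Sigma$ in finitely many points, all of them
crossing points. It is a \emph{crossing limit cycle} if it is isolated among
such orbits.
\end{definition}

We use the Li\'enard form of Freire, Ponce, and Torres~\cite{FPT12}, whose
derivation we recall. If a crossing periodic orbit exists, then $n_1,n_2$ are
both positive at one point and both negative at another, so $a_{112}a_{212}>0$.
Put $X=x$ for $x\le0$ and $X=(a_{112}/a_{212})x$ for $x\ge0$. The one-sided
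values of $\dot X$ on $\Sigma$ are then $n_1$ and $n_1+\delta$, for a constant
$\delta$. Let $T_L,D_L$ and $T_R,D_R$ be the traces and determinants of
$\mathbf A_1$ and $\mathbf A_2$. Put $Y=T_LX-\dot X$ on the left and
$Y=T_RX-\dot X+\delta$ on the right. The map $(x,y)\mapsto(X,Y)$ is a
homeomorphism, and by the Cayley--Hamilton theorem it takes~\eqref{eq:system} to
\begin{equation}\label{eq:lienard}
  X<0:\ \begin{cases}\dot X=T_LX-Y,\\ \dot Y=D_LX-a_L,\end{cases}
  \qquad
  X>0:\ \begin{cases}\dot X=T_RX-Y+\delta,\\ \dot Y=D_RX-a_R,\end{cases}
\end{equation}
with constants $a_L,a_R$. It preserves crossing periodic orbits and their
isolation.

When the vector field is continuous, the limit cycle is unique if it exists.
This was conjectured by Lum and Chua~\cite{LumChua} and proved
in~\cite{FPRT98}; a shorter proof is given in~\cite{CFN21}.

Discontinuity allows more cycles. Han and Zhang~\cite{HanZhang} obtained two.
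Huan and Yang~\cite{HuanYang} observed three numerically, and Llibre and
Ponce~\cite{LlibrePonce} confirmed them; see also~\cite{FPT14}. For results on
subclasses without foci, see~\cite{ChenLiu,AP}. The first bound valid for all
systems~\eqref{eq:system}, namely eight, is due to Carmona,
Fern\'andez-S\'anchez, and Novaes~\cite{CFN23}. The optimal bound was found by
Xu and Yu~\cite{XuYu}, and the purpose of this paper is to give a simpler proof
of it.

\begin{theorem}[Xu and Yu]\label{thm:main}
Every system~\eqref{eq:system} has at most three crossing limit cycles.
\end{theorem}

The example in~\cite{LlibrePonce} shows that the bound cannot be lowered.

Our framework comes from~\cite{XuYu}. As there, we describe an arc by its
chord, use the slope of the half-return map as independent variable, and apply
Rolle's theorem twice. What remains is to show that two normalized curvatures
agree at most once, unless they coincide. Xu and Yu do this in four regimes,
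determined by the signs of $a_L,a_R$ and the invariants $D/T^2$ of the two
zones. The regime of two real foci requires both a monotonicity property of
$D/T^2$, expressed as a rational function of three variables, and a barrier
construction.

Two observations make these steps unnecessary. First, the normalized product
$w$ of the endpoints of an arc satisfies the simple equation~\eqref{eq:w}. With
this variable, the product argument that \cite[Lemma~4.3]{XuYu} supplies for
one regime covers all four. The proof of Proposition~\ref{prop:compare} only
has to ask whether one of the two determinants is positive. Second, the energy
identity for the \emph{tangential} coordinate, the second formula
in~\eqref{eq:energy}, gives the inequality that replaces the barrier. No result
of~\cite{XuYu} is assumed below.

Section~\ref{sec:half} collects the facts about one half-return map.
Section~\ref{sec:matching} sets up the matching equation and compares two such
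maps. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Poincar\'e half-return maps and basic identities}\label{sec:half}

\subsection{Reduction to two half-systems}\label{subsec:reduction}

Consider the system
\begin{equation}\label{eq:half}
  \dot\xi=T\xi-\eta,\qquad \dot\eta=D\xi-a .
\end{equation}
An \emph{arc} is a piece of a trajectory that starts at $(0,u)$ with $u>0$,
runs in $\xi<0$, and ends at $(0,v)$ with $v<0$. The \emph{half-return map} is
$P(u)=v$. We write $I$ for its domain and $\tau(u)$ for the flight time.

Trajectories of~\eqref{eq:lienard} cross $\Sigma$ to the left where
$Y>\max(0,\delta)$, and to the right where $Y<\min(0,\delta)$. A passage
through the left zone from $(0,u)$ to $(0,v)$ is an arc for the parameters
\[
  (T_1,D_1,a_1)=(T_L,D_L,a_L).
\]
Under $(\xi,\eta)(t)=(-X(-t),Y(-t)-\delta)$, a passage through the right zone
from $(0,v)$ to $(0,u)$ becomes an arc from $(0,u-\delta)$ to $(0,v-\delta)$
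for the parameters
\[
  (T_2,D_2,a_2)=(-T_R,D_R,-a_R).
\]
A subscript $i=1,2$ will indicate the half-system to which an object belongs.
We assume throughout that both half-systems have arcs, as otherwise there is
nothing to count.

\subsection{Domain and derivative of the half-return map}

The next lemma is known~\cite{CF21,CFGN}. We include a proof, in which the use
of Liouville's formula follows~\cite{XuYu}. Set
\[
  F(y):=Dy-aT+\frac{a^2}{y}.
\]

\begin{lemma}\label{lem:map}
\begin{enumerate}[label=\textup{(\roman*)}]
\item The set $I$ is an open interval and $P$ is analytic. If $D\le0$, there
are arcs with $(u,v)$ arbitrarily close to $(0,0)$.
\item For $u\in I$ and $v=P(u)$, we have $F(u)>0>F(v)$ and $P'(u)=F(v)/F(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Both ends of an arc are transversal to $\xi=0$, so $I$ is open and $P,\tau$
are analytic. Label an arc by the minimum $c<0$ of $\xi$ on it, and shift time
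so that this minimum is attained at $t=0$. Since
$\ddot\xi-T\dot\xi+D\xi=a$, we have
\[
  \xi=c+(a-Dc)B(t),\quad\text{where}\quad
  \ddot B-T\dot B+DB=1,\quad B(0)=\dot B(0)=0.
\]
Here $a-Dc>0$, because $\xi$ is nonconstant and has a minimum at $0$.

Let $(t_-,0)$ and $(0,t_+)$ be the maximal intervals on which $\dot B<0$ and
$\dot B>0$, respectively. If $4D\le T^2$, then $t_\pm=\pm\infty$. Otherwise
$\xi-a/D$ is a sinusoid multiplied by $\ee^{Tt/2}$, and $\xi$ has local maxima
at $t_\pm$. Its successive maximum values form a monotone sequence, so each of
them bounds $\xi$ at all earlier times or at all later times. As $\xi$ vanishes
transversally at both ends of the arc, no local maximum lies on the arc. In
either case, then, the arc is traversed within $(t_-,t_+)$. It follows that $c$
labels an arc if and only if
\[
  c<0,\qquad a-Dc>0,\qquad c+(a-Dc)B(t_\pm)>0,
\]
where $B(t_\pm)\in(0,\infty]$ are understood as limits. These inequalities
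define an interval of values of $c$, on which $u$ is continuous. Hence $I$ is
an interval. If $D\le0$, they force $a>0$. They then hold for all small $c<0$,
and the arcs shrink to the origin as $c\to0$.

(ii) Let $\rr=(\xi,\eta)$ start at $(0,u)$ at time $0$. The vectors $\dot\rr$,
$\ddot\rr$, and $\partial_u\rr$ solve the homogeneous part of~\eqref{eq:half}.
By Liouville's formula, the determinant of any two of them is a constant
multiple of $\ee^{Tt}$. Now $\det(\dot\rr,\ddot\rr)$ equals $yF(y)$ at a point
$(0,y)$, and equals $(a-Dc)^2>0$ at the leftmost point of the arc. Therefore
\[
  vF(v)=\ee^{T\tau}uF(u)>0 .
\]
Next, $\det(\dot\rr,\partial_u\rr)$ equals $-u$ at $t=0$. At $t=\tau$ it equals
$-vP'(u)$, because there $\partial_u\rr=(0,P'(u))-\tau'(u)\dot\rr$. Thus
$vP'(u)=\ee^{T\tau}u$, and dividing the two relations proves~(ii).
\end{proof}

\subsection{Chord coordinates and two energy identities}

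For an arc with endpoints $u,v$, put
\begin{equation}\label{eq:chord}
  \ell:=\frac{u-v}{2},\qquad \mu:=-\frac{u+v}{2},\qquad
  p:=-uv=\ell^2-\mu^2>0 .
\end{equation}
Since $P'<0$, the map $u\mapsto\ell$ is an analytic diffeomorphism of $I$ onto
an open interval $J$. We regard $u,v,\mu,p$ as functions of $\ell\in J$ and set
$q:=\dd\mu/\dd\ell$.

\begin{lemma}\label{lem:chord}
On $J$ we have $a^2+Dp>0$ and $|q|<1$. With $\theta:=\artanh q$,
\begin{equation}\label{eq:slope}
  q=\frac{p(D\mu+aT)-a^2\mu}{\ell\,(a^2+Dp)},\qquad
  \frac{\dd\theta}{\dd\ell}=\frac{2a^2\mu}{p\,(a^2+Dp)} .
\end{equation}
Moreover, both $\mu$ and $D\mu+aT$ have the sign of $T$.
\end{lemma}

\begin{proof}
Let $N:=F(u)-F(v)>0$. From~\eqref{eq:chord},
\[
  N=\frac{2\ell\,(a^2+Dp)}{p},\qquad
  F(u)+F(v)=\frac{2a^2\mu}{p}-2(D\mu+aT).
\]
In particular $a^2+Dp>0$. Since $u=\ell-\mu$ and $v=-\ell-\mu$,
Lemma~\ref{lem:map}(ii) gives
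\[
  1-q=\frac{\dd u}{\dd\ell}=\frac{2F(u)}{N}>0,\qquad
  1+q=-\frac{\dd v}{\dd\ell}=-\frac{2F(v)}{N}>0 .
\]
Subtracting yields the formula for $q$. Dividing yields
$2\theta=\log(-F(v))-\log F(u)$, so
\[
  \frac{\dd\theta}{\dd\ell}=\frac{F'(v)-F'(u)}{N}
  =\frac{a^2(v^2-u^2)}{p^2N}=\frac{4a^2\ell\mu}{p^2N},
\]
which is the second formula in~\eqref{eq:slope}.

The two coordinates satisfy
\[
  \ddot\xi-T\dot\xi+D\xi=a,\qquad \ddot\eta-T\dot\eta+D\eta=aT .
\]
Multiply these equations by $\dot\xi$ and $\dot\eta$, respectively, and
integrate along the arc. At both ends $\xi=0$, $\dot\xi=-\eta$, and
$\dot\eta=-a$. Hence
\begin{equation}\label{eq:energy}
  2\ell\mu=T\int_0^\tau\dot\xi^2\,\dd t,\qquad
  2\ell\,(D\mu+aT)=T\int_0^\tau\dot\eta^2\,\dd t .
\end{equation}
Neither $\xi$ nor $\eta$ is constant, so both integrals are positive.
\end{proof}

\section{The matching equation and a comparison principle}\label{sec:matching}

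\subsection{The matching equation}\label{subsec:matching}

The first-return map $u\mapsto\delta+P_2^{-1}(P_1(u)-\delta)$
of~\eqref{eq:lienard} is increasing, so all its periodic points are fixed. A
crossing periodic orbit therefore passes once through each zone. By
Subsection~\ref{subsec:reduction}, it amounts to a pair of arcs with
$(u_2,v_2)=(u_1-\delta,v_1-\delta)$. Thus crossing periodic orbits correspond
bijectively to the solutions of
\begin{equation}\label{eq:matching}
  \BB(\ell):=\mu_2(\ell)-\mu_1(\ell)=\delta,\qquad \ell\in J_1\cap J_2 .
\end{equation}
Arcs vary continuously with $\ell$. Hence, if $\BB$ is constant on the open
interval $J_1\cap J_2$, there is no crossing limit cycle.

\subsection{Equations in the slope variable}

Consider one half-system with $T>0$ and $a\ne0$. By Lemma~\ref{lem:chord},
$\mu>0$ and $\ell\mapsto\theta$ is an increasing analytic diffeomorphism of $J$
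onto an open interval $K$. Define
\[
  h:=\frac{\mu}{\ell}\in(0,1),\qquad w:=\frac{Dp}{a^2}>-1,\qquad
  \kappa:=\ell\,\frac{\dd\theta}{\dd\ell}>0 .
\]
Note that $w$ has the sign of $D$. The second formula in~\eqref{eq:slope}
becomes
\begin{equation}\label{eq:relation}
  \kappa\,(1+w)=\frac{2h}{1-h^2},
\end{equation}
whose right-hand side increases with $h$. For the rest of this section all
quantities are functions of $\theta\in K$, a prime means $\dd/\dd\theta$, and
$q=\tanh\theta$. In particular, $\ell'=\ell/\kappa$.

\begin{lemma}\label{lem:ode}
We have
\begin{align}
  h'&=\frac{q-h}{\kappa},\label{eq:h}\\
  w'&=w(1+w)\Bigl(\frac1h-q\Bigr),\label{eq:w}\\
  \kappa'&=G(h,\kappa,q):=1-q\kappa+\frac{\kappa+q}{h}
           -\frac{2(1-q)}{1-h}-\frac{2(1+q)}{1+h}.\label{eq:kappa}
\end{align}
Furthermore:
\begin{enumerate}[label=\textup{(\roman*)}]
\item for each $\theta\in K$, the function
$x\mapsto G(x,\kappa(\theta),\tanh\theta)$ is strictly decreasing on $(0,1)$;
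\item if $D\le0$, then $q>h$ on $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Equation~\eqref{eq:h} follows from $\mu'=q\ell'$ and $\ell'=\ell/\kappa$. Using
also~\eqref{eq:relation},
\[
  \frac{p'}{p}=\frac{2(\ell-\mu q)\ell'}{\ell^2-\mu^2}
  =\frac{2(1-hq)}{(1-h^2)\kappa}=(1+w)\Bigl(\frac1h-q\Bigr),
\]
which gives~\eqref{eq:w}. Taking the logarithmic derivative
of~\eqref{eq:relation} and substituting $\kappa w=2h/(1-h^2)-\kappa$, we find
\begin{align*}
  \kappa'&=\frac{(1+h^2)(q-h)}{h(1-h^2)}-\kappa w\Bigl(\frac1h-q\Bigr)\\
  &=\kappa\Bigl(\frac1h-q\Bigr)+\frac{q(1+3h^2)-3h-h^3}{h(1-h^2)} .
\end{align*}
Expanding the last term in partial fractions gives~\eqref{eq:kappa}.

(i) Lemma~\ref{lem:chord} gives $\mu>0$ and $D\mu+aT>0$. Since $p<\ell^2$, it
follows from~\eqref{eq:slope} that
\[
  \kappa+q=\frac{a^2\mu\,(2\ell^2-p)+p^2(D\mu+aT)}{\ell p\,(a^2+Dp)}>0 .
\]
For $0<x<1$,
\[
  -\partial_xG(x,\kappa,q)
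  =\frac{\kappa+q}{x^2}+\frac{2(1-q)}{(1-x)^2}-\frac{2(1+q)}{(1+x)^2}
  >\frac{\kappa+q}{x^2}-\frac{4q}{(1+x)^2}.
\]
The last expression is positive for $q\le0$ because $\kappa+q>0$. It is
positive for $q>0$ because $\kappa>0$ and $2x<1+x$.

(ii) The function $\ell q-\mu$ increases with $\ell$, its derivative being
$\ell\,\dd q/\dd\ell>0$. Its absolute value is less than $2\ell$, and
$\inf J=0$ by Lemma~\ref{lem:map}(i). Hence $\ell q-\mu>0$.
\end{proof}

\subsection{Comparison of two half-systems}

\begin{proposition}\label{prop:compare}
Let $T_i>0$ and $a_i\ne0$ for $i=1,2$. Then $g:=\kappa_1-\kappa_2$ either
vanishes identically on $K_1\cap K_2$ or has at most one zero there.
\end{proposition}

\begin{proof}
Suppose that $g\not\equiv0$, and set
\[
  f:=\begin{cases}
    w_1-w_2&\text{if }\max(D_1,D_2)>0,\\
    h_1-h_2&\text{otherwise.}
  \end{cases}
\]

\emph{At a zero of $g$ we have $fg'<0$.} Indeed, by~\eqref{eq:relation} the
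differences $h_1-h_2$ and $w_1-w_2$ have the same sign at such a point. They
are not zero. Otherwise $(h_1,\kappa_1)$ and $(h_2,\kappa_2)$ would solve the
same system~\eqref{eq:h},~\eqref{eq:kappa} with the same initial value, giving
$g\equiv0$. With $\kappa=\kappa_1=\kappa_2$, Lemma~\ref{lem:ode}(i) now shows
that
\[
  g'=G(h_1,\kappa,q)-G(h_2,\kappa,q)
\]
has the sign opposite to that of $h_1-h_2$, and hence to that of $f$.

\emph{At a zero of $f$ we have $f'g<0$.} Here $g\ne0$, by the previous step.
If $\max(D_1,D_2)>0$, the common value $w=w_1=w_2$ is positive.
By~\eqref{eq:relation}, $h_1-h_2$ has the sign of $g$, and~\eqref{eq:w} gives
\[
  f'=w(1+w)\Bigl(\frac1{h_1}-\frac1{h_2}\Bigr).
\]
Otherwise, the common value $h=h_1=h_2$ is less than $q$ by
Lemma~\ref{lem:ode}(ii), and~\eqref{eq:h} gives
\[
  f'=(q-h)\Bigl(\frac1{\kappa_1}-\frac1{\kappa_2}\Bigr).
\]
In both cases $f'$ and $g$ have opposite signs.

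Thus $(fg)'<0$ at every zero of $fg$. These zeros are therefore isolated, and
no two of them can be consecutive, since a function cannot cross zero downwards
twice in succession. So $fg$, and with it $g$, has at most one zero in the
interval $K_1\cap K_2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We claim that
\begin{equation}\label{eq:claim}
  \theta_1(\ell)-\theta_2(\ell)\ \text{ vanishes identically or has at most
  two zeros in }J_1\cap J_2 .
\end{equation}
This implies the theorem, because $\dd\BB/\dd\ell=\tanh\theta_2-\tanh\theta_1$.
In the first alternative $\BB$ is constant, and there is no crossing limit
cycle. In the second, \eqref{eq:matching} has at most three solutions by
Rolle's theorem.

By Lemma~\ref{lem:chord}, $\dd\theta_i/\dd\ell$ has the constant sign
$\sgn(a_i^2T_i)$. Unless these two signs are equal and nonzero,
$\theta_1-\theta_2$ is constant or strictly monotone, and~\eqref{eq:claim}
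holds. If both are negative, apply $(t,\eta)\mapsto(-t,-\eta)$ to the two
half-systems. This replaces $(T,D,a)$ by $(-T,D,a)$ and $(u,v)$ by $(-v,-u)$.
It therefore preserves $\ell$ and changes the signs of $\mu$ and $\theta$, so
it does not affect~\eqref{eq:claim}. We may thus assume that $T_i>0$ and
$a_i\ne0$ for $i=1,2$.

Let $\ell_i\colon K_i\to J_i$ be the inverse of $\theta_i$. The zeros of
$\theta_1-\theta_2$ are in bijection with those of
\[
  \mathcal L(\theta):=\log\ell_1(\theta)-\log\ell_2(\theta),\qquad
  \theta\in K_1\cap K_2,
\]
and
\[
  \frac{\dd\mathcal L}{\dd\theta}=\frac1{\kappa_1}-\frac1{\kappa_2}
  =-\frac{g}{\kappa_1\kappa_2}.
\]
By Proposition~\ref{prop:compare} and Rolle's theorem, either $\mathcal L$ has
at most two zeros, or $\mathcal L\equiv0$ on a nonempty open interval. In the
latter case $\theta_1=\theta_2$ on an open interval, and hence on all of
$J_1\cap J_2$ by analyticity. This proves~\eqref{eq:claim} and the
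theorem.\qed

\end{document}
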